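\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Comparing Sums of Independent Identically Distributed\\
Random Variables by Characteristic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Montgomery-Smith's tail comparison for the partial
sums of independent identically distributed random variables in a Banach
space. It uses the argument of a single characteristic function, and it yields
$\Pr(\norm{S_j}>t)\le 3\Pr(\norm{S_k}>t/3)$ for $j\le k$, where the original
has $t/10$. The maximal inequality follows with the same constants.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{2020 Mathematics Subject Classification: 60E15, 60G50, 60E10.}}

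The subject of this note is the inequality of Montgomery-Smith
\cite[Theorem~1]{M},
\[
  \Pr(\norm{S_j}>t)\le c_1\Pr(\norm{S_k}>t/c_2)\qquad(1\le j\le k),
  \tag{$*$}
\]
for the partial sums of an independent identically distributed sequence, which
he proved with $c_1=3$ and $c_2=10$. For symmetric summands it follows from
L\'evy's inequality. Without symmetry, one must exclude a walk that is likely
to be far from the origin at some early time, and yet likely to be near it at
time $k$. The proof in \cite{M} attaches a concentration point to each partial
sum, shows that these points are almost additive, deduces by an induction along
Euclid's algorithm that they are almost linear, and then separates three cases.

We replace all of this by one observation: the argument of the characteristic
function of $S_m$ is \emph{exactly} linear in $m$. Throughout, random variables
are strongly measurable and take values in a Banach space, which we regard as a
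real space. No symmetry or integrability is assumed.

\begin{theorem}\label{main}
Let $X_1,X_2,\dots$ be independent and identically distributed, and write
$S_0=0$ and $S_k=X_1+\dots+X_k$. Then for $1\le j\le k$ and $t\ge0$,
\[
  \Pr(\norm{S_j}>t)\le 3\Pr(\norm{S_k}>t/3).
\]
\end{theorem}

Neither constant in $(*)$ can be less than $2$, however large the other is. For
$c_1$, take random signs with $j=1$, $k=2$ and $t=1/2$. If $c_2<2$, fix $k$
with $2-1/k>c_2$, and let $X_1$ equal $2-1/k$ with probability $\varepsilon$
and $-1/k$ otherwise. Then $|S_k|=1$ unless the first value occurs at least
twice. So $\Pr(|S_k|>1)\le k^2\varepsilon^2$, while
$\Pr(|S_1|>c_2)\ge\varepsilon$, and $(*)$ fails for small $\varepsilon$.

Lata{\l}a \cite{L} proved $(*)$ with $(c_1,c_2)=(4,5)$ and with $(2,7)$. We
have not seen that preprint, and quote it from \cite{M} and
\cite[Section~4]{HM}. Theorem~\ref{main} improves on $(3,10)$ and $(4,5)$, and
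is not comparable with $(2,7)$.

\bigskip

The proof rests on the following lemma. Apart from the Hahn--Banach theorem, it
uses only the fact that a continuous, nowhere zero, complex function on an
interval has a continuous argument. Applying this fact to powers of a
characteristic function is a classical device in the theory of infinitely
divisible laws (see \cite[Section~7.6]{C}), though we know of no earlier use of
it for $(*)$.

\begin{lemma}\label{key}
Let $k\ge1$, let $0\le m\le k$, and let $x$ be a fixed vector. If
$\Pr(\norm{S_k}>1)<1/3$ and $\Pr(\norm{x+S_m}>1)<1/3$, then $\norm{x}<3$.
\end{lemma}

\begin{proof}
Choose a real linear functional $f$ with $\norm f\le1$ and $f(x)=\norm x$, and
put $\varphi(s)=\E e^{isf(X_1)}$ for $0\le s\le\pi/3$. Let $Z$ be either $S_k$
or $x+S_m$. Since $\cos(sf(Z))$ is at least $1/2$ when $\norm Z\le1$, and at
least $-1$ always,
\begin{equation}\label{cos}
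  \E\cos(sf(Z))\ge\tfrac12-\tfrac32\Pr(\norm Z>1)>0 .
\end{equation}
That is, both $\varphi(s)^k$ and $e^{is\norm x}\varphi(s)^m$ have positive real
part. In particular $\varphi$ has no zero on $[0,\pi/3]$, so
$\varphi=|\varphi|e^{i\theta}$ with $\theta$ real and continuous, and
$\theta(0)=0$. The continuous functions
\[
  k\theta(s)\qquad\text{and}\qquad s\norm x+m\theta(s)
\]
start at $0$ and have positive cosine, so both stay in $(-\pi/2,\pi/2)$. As
$m\le k$,
\[
  s\norm x\le\bigl|s\norm x+m\theta(s)\bigr|+|k\theta(s)|<\pi .
\]
Now take $s=\pi/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling, it is enough to treat $t=3$ (for $t=0$, let $t\downarrow0$). We may
assume that $\Pr(\norm{S_k}>1)<1/3$, since otherwise the right side is at least
$1$. Lemma~\ref{key} then gives $\Pr(\norm{x+S_{k-j}}>1)\ge1/3$ whenever
$\norm x>3$. Conditioning on $S_j$, whose law we call $\mu$, we obtain
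\[
  \Pr(\norm{S_k}>1)=\int\Pr(\norm{x+S_{k-j}}>1)\,d\mu(x)
  \ge\tfrac13\Pr(\norm{S_j}>3).\qedhere
\]
\end{proof}

\bigskip

The same reasoning gives a maximal inequality, in which one constant may be
traded against the other. The only new ingredient is the first passage
decomposition of L\'evy and Ottaviani, which is also used in
\cite[Corollary~4]{M}.

\begin{theorem}\label{max}
With $S_k$ as in Theorem~\ref{main}, for all $c>2$, $k\ge1$ and $t\ge0$,
\[
  \Pr\Bigl(\max_{1\le j\le k}\norm{S_j}>t\Bigr)
  \le\Bigl(1+\frac1{\cos(\pi/c)}\Bigr)\Pr(\norm{S_k}>t/c).
\]
In particular,
$\Pr(\max_{1\le j\le k}\norm{S_j}>t)\le3\Pr(\norm{S_k}>t/3)$.
\end{theorem}

The maximal form of $(*)$ was derived in \cite{M} from the L\'evy--Ottaviani
inequality, which gives the constants $(9,30)$. It is reported there that
Lata{\l}a obtained $(4,6)$ and $(2,8)$.

\begin{proof}
Put $\gamma=\cos(\pi/c)>0$ and $q=\gamma/(1+\gamma)$. If $\Pr(\norm Z>1)<q$,
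then in place of \eqref{cos} we have
\[
  \E\cos(sf(Z))\ge\gamma-(1+\gamma)\Pr(\norm Z>1)>0
  \qquad(0\le s\le\pi/c).
\]
The rest of the proof of Lemma~\ref{key} used only this positivity. Carried out
on $[0,\pi/c]$, it shows that the lemma holds with $q$ in place of $1/3$, and
with the conclusion $\norm x<c$.

As before, we may assume that $t=c$ and $\Pr(\norm{S_k}>1)<q$. Then
$\Pr(\norm{x+S_{k-j}}>1)\ge q$ whenever $\norm x>c$ and $1\le j\le k$. Let
$\tau$ be the first index $j$ with $\norm{S_j}>c$, or $\infty$ if there is
none. The variables $X_1,\dots,X_j$ determine both $S_j$ and the event
$\{\tau=j\}$, so conditioning on them gives
\[
  \Pr(\tau=j\text{ and }\norm{S_k}>1)\ge q\Pr(\tau=j)\qquad(1\le j\le k).
\]
These events are disjoint, and hence $\Pr(\norm{S_k}>1)\ge q\Pr(\tau\le k)$, as
required.
\end{proof}

Since $1+1/\cos(\pi/c)\to2$ as $c\to\infty$, Theorem~\ref{max} allows either
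constant to be brought arbitrarily close to the lower bound $2$ found after
Theorem~\ref{main}, at the expense of the other. It does not reach Lata{\l}a's
endpoint $c_1=2$.

\begin{thebibliography}{H--M}

\bibitem[C]{C}
K.L.~Chung, \emph{A Course in Probability Theory}, 2nd edition, Academic Press,
New York (1974).

\bibitem[H--M]{HM}
P.~Hitczenko and S.J.~Montgomery-Smith, Measuring the magnitude of sums of
independent random variables, \emph{Ann.\ Probab.} \textbf{29} (2001),
447--466; arXiv:math/9909054.

\bibitem[L]{L}
R.~Lata{\l}a, A maximal inequality for sums of independent identically
distributed random variables, \emph{Warsaw University Preprint} (1993).

\bibitem[M]{M}
S.J.~Montgomery-Smith, Comparison of sums of independent identically
distributed random variables, \emph{Probab.\ Math.\ Statist.} \textbf{14}
(1993), 281--285; arXiv:math/9310214.

\end{thebibliography}

\end{document}
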